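# Short proofs of generic vanishing on semi-abelian varieties and of the finiteness of integral Alexander modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Maxim and Wang proved generic vanishing for perverse sheaves, with coefficients in any field, on a complex semi-abelian variety. They deduced that certain integral Alexander modules are finitely generated abelian groups. We give simpler proofs of both theorems. For the first, the analysis at infinity is replaced by the fact that $\det(1-tM)$ is a nonzero polynomial. For the second, a direct Morse-theoretic argument replaces generic vanishing, the structure theorem for jump loci, and the commutative algebra of jump ideals.

## 1. Introduction

Let $S$ be a complex semi-abelian variety, that is, an extension of an abelian variety $A$ by a torus $T\cong(\mathbb C^*)^k$. Write $S=V/\Gamma$, where $V$ is the Lie algebra and $\Gamma=\pi_1(S)$. For a field $K$, each point $\chi\in\operatorname{Spec}K[\Gamma]$ defines a rank one local system $L_\chi$ over the residue field $K_\chi$.

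The main theorem of [LMW] is the following.

**Theorem A** ([LMW, Theorem 1.1]). *Let $K$ be any field and $P$ a $K$-perverse sheaf on $S$. For all $\chi$ in a nonempty Zariski open subset of $\operatorname{Spec}K[\Gamma]$,*
$$H^i(S,P\otimes L_\chi)=H^i_c(S,P\otimes L_\chi)=0\qquad(i\ne0).$$

Its main application concerns the infinite cyclic cover $X^\rho$ of a variety $X$ defined by an epimorphism $\rho$ onto $\mathbb Z$. As in [LMW, Remark 3.4], *generic* means that $\rho$ avoids finitely many rational hyperplanes.

**Theorem B** ([LMW, Theorems 1.2 and 1.5]). *Let $X$ be a smooth connected complex variety of dimension $n$ and $f:X\to S$ a morphism. Put $\delta=\dim (X\times_SX)-n$ and $\Gamma_X=f_*\pi_1(X)$.*

1. *For a generic epimorphism $\rho:\Gamma_X\to\mathbb Z$, the abelian group $H_i(X^\rho,\mathbb Z)$ is finitely generated for $i<n-\delta$. If $f$ is proper, the same holds for $i>n+\delta$. If $\delta<n$, then $\Gamma_X\neq0$.*
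2. *Suppose that $X$ is quasi-projective and that $f$ is proper and semi-small ($\delta=0$). For a generic epimorphism $\rho:\pi_1(X)\to\mathbb Z$, the group $H_i(X^\rho,\mathbb Z)$ is finitely generated for all $i\ne n$.*

If the fibres of $f$ have dimension at most $d$, then $\delta\le d$, so (1) covers $i<n-d$. The endpoint $i=n-d$ printed in [LMW, Theorem 1.5(1)] has to be excluded. For a genus two curve in its Jacobian, $n-d=1$ and $H_1(X^\rho,\mathbb Z)$ has rank two over $\mathbb Z[t^{\pm1}]$.

### Previous proofs

Generic vanishing is due to Gabber–Loeser [GL] for tori, and to Krämer–Weissauer [KW] and Schnell [Sn] for abelian varieties with $K=\mathbb C$. Bhatt–Schnell–Scholze [BSS] gave a short proof for abelian varieties and any $K$, using that $V$ is Stein. See [RS] for a recent étale proof in the abelian case.

I know of two proofs of Theorem A itself.

* The proof in [LMW] follows Krämer [Kr]. It compactifies the fibres of $p:S\to A$ and uses nearby cycles to show that $Rp_!$ and $Rp_*$ agree after a generic twist. It then applies relative Artin vanishing and [BSS].
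* The proof in [LMW3, §4] builds on [GL, BSS, LMW2]. By induction on $\dim T$, it shows that the Mellin transform and its dual have no negative cohomology over the whole ring $K[\Gamma]$. Generic vanishing then follows by commutative algebra.

The proof of Theorem B in [LMW] combines Theorem A over $\mathbb C$ and over every $\mathbb F_p$, the Budur–Wang structure theorem [BW], and a study of jump ideals over $\mathbb Z$. The case of a closed embedding was first proved in [LMW1] by Palais–Smale theory.

### What is new

**Theorem A (§2).** The Stein argument of [BSS], applied with compact supports, gives half of the vanishing directly on $S$. The other half then needs only an upper bound for $Rp_!$, which can be checked on stalks. We work at the generic point and let the coefficient field grow, so one character serves for all fibres. The proof uses no compactification, nearby cycles, relative Artin vanishing, simple perverse sheaves or depth estimates. The device of removing one factor $\mathbb C^*$ at a time comes from [GL].

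**Theorem B (§§3–4).** We prove the following more general statement directly, without Theorem A or jump loci. For nonzero $\rho:\Gamma\to\mathbb Z$ put $S^\rho=V/\ker\rho$. We omit pullbacks to $S^\rho$ from the notation.

**Theorem C.** *Let $\Lambda$ be $\mathbb Z$ or a field, and let $F\in D^b_c(S,\Lambda)$. There is a finite set $E\subset\Gamma\setminus\{0\}$ with the following property. If $\rho:\Gamma\to\mathbb Z$ is nonzero and vanishes at no element of $E$, then $H^i_c(S^\rho,F)$ is finitely generated over $\Lambda$ whenever ${}^p\mathcal H^i(F)=0$.*

Using the real part of an invariant one-form as a Morse function is an idea of [LMW1]. It was used for stratified subvarieties of abelian varieties in [EGM]. The new ingredient here is a short lemma that controls this function at infinity on every stratum. Its proof is modelled on Milnor's use of curve selection [Mi].

In §5 the same lemma gives the generic isomorphism $H^i_c\cong H^i$, which is the additional assertion of [LMW, Theorem 4.3].

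### Conventions

Complexes on algebraic varieties are bounded and algebraically constructible. Recall that $F\in{}^pD^{\le m}$ means $\dim\operatorname{supp}\mathcal H^j(F)\le m-j$ for all $j$. We freely use constructibility of direct images, base change and the projection formula for $Rf_!$, and Verdier duality $\mathbb D$; see [KS, MS]. The other sheaf-theoretic inputs are textbook results, stated where they are used.

## 2. Proof of Theorem A

We need only Artin vanishing on a complex vector space [KS, Theorem 10.3.8]:

**(S)** *If $F\in{}^pD^{\ge0}(V,K)$ is analytically constructible, then $H^i_c(V,F)=0$ for $i<0$.*

Let $\eta$ be the generic point of $\operatorname{Spec}K[\Gamma]$, with residue field $K(\Gamma)$. Verdier duality gives
$$H^i(S,F\otimes L_\chi)\cong H_c^{-i}(S,\mathbb DF\otimes L_\chi^{-1})^\vee. \tag{1}$$
Inversion of characters is an automorphism of $\operatorname{Spec}K[\Gamma]$, and it fixes $\eta$.

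**Step 1.** *If $F\in{}^pD^{\ge0}(S,K)$, then $H^i_c(S,F\otimes L_\eta)=0$ for $i<0$.*

This is the argument of [BSS]. Let $q:V\to S$ be the universal cover. Then $\mathcal L=q_!K$ is the tautological rank one local system of $K[\Gamma]$-modules. The projection formula gives
$$H^i_c(S,F\otimes L_\eta)=H^i_c(V,q^*F)\otimes_{K[\Gamma]}K(\Gamma),$$
and (S) applies.

**Step 2.** *If $F\in{}^pD^{\le0}(S,K)$, then $H^i_c(S,F\otimes L_\eta)=0$ for $i>0$.*

We use induction on $\dim T$, for all fields $K$ at once. If $T$ is trivial, then $S$ is compact, and the claim follows from Step 1 and (1).

Otherwise choose a subgroup $\mathbb C^*\subset T$, and let $p:S\to S'=S/\mathbb C^*$ be the quotient. Since $\Gamma'=\pi_1(S')$ is free abelian, we can write $\Gamma=\pi_1(\mathbb C^*)\oplus\Gamma'$. Accordingly,
$$K(\Gamma)=K(t)(\Gamma'),\qquad L_\eta=L_t\otimes_{K(t)}p^*L_{\eta'}.$$
Here $L_t$ is a rank one $K(t)$-local system with monodromy $t$ on the fibres of $p$, and $\eta'$ is the generic point of $\operatorname{Spec}K(t)[\Gamma']$. By the projection formula,
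$$H^i_c(S,F\otimes L_\eta)=H^i_c\bigl(S',Rp_!(F\otimes L_t)\otimes L_{\eta'}\bigr).$$
By the induction hypothesis over $K(t)$, it suffices to show that $Rp_!(F\otimes L_t)\in{}^pD^{\le0}$.

The complex $F$ is an iterated extension of its shifted cohomology sheaves. So we may assume that $F=\mathcal G[d]$, where the sheaf $\mathcal G$ is supported on a closed algebraic set $Y$ of dimension at most $d$. The stalks of $R^jp_!(\mathcal G\otimes L_t)$ are the groups $H^j_c(C,\mathcal G\otimes L_t)$, where $C\cong\mathbb C^*$ runs over the fibres. Only $j=0,1,2$ can occur.

* For $j=0$, the support lies in the closure of $p(Y)$, so it has dimension at most $d$.
* For $j=1$, the stalk vanishes if $C\cap Y$ is finite. A nonzero stalk therefore forces $C\subset Y$, so the support has dimension at most $d-1$.
* For $j=2$, every stalk vanishes. Indeed, deleting finitely many points of $C$ does not change $H^2_c$ and makes $\mathcal G$ a local system. Then $H^2_c$ is the space of monodromy coinvariants. A small loop around the puncture $0$ acts by $tM$, for some matrix $M$ over $K$. The polynomial $\det(1-tM)$ has constant term $1$, so $1-tM$ is invertible over $K(t)$. Hence the coinvariants are zero.

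These are the required support conditions.

**Step 3.** *Spreading out.*

The bounded complex $N=R\Gamma_c(S,P\otimes\mathcal L)$ has finitely generated cohomology over $K[\Gamma]$, and
$$R\Gamma_c(S,P\otimes L_\chi)=N\otimes^L_{K[\Gamma]}K_\chi.$$
By Steps 1 and 2, $H^i(N)$ is torsion for $i\neq0$. On a nonempty open set these modules vanish and $H^0(N)$ is free. This proves the assertion for $H^i_c$. Applying it to $\mathbb DP$ and using (1) proves the assertion for $H^i$. ∎

## 3. Linear functions at infinity

Sections 3 and 4 are independent of §2.

Choose a projective closure $\overline S\subset\mathbb P^N$. Choose finitely many forms $f_j$ of one degree $e$ whose common zero set in $\overline S$ is $\overline S\setminus S$, and put
$$r(x)=\sum_j|f_j(x)|^2\big/\|x\|^{2e}.$$
The map $r:S\to(0,\infty)$ is real analytic, semialgebraic, bounded and proper.

A real linear form $h:V\to\mathbb R$ defines a one-form $dh$ on $S$. It is the real part of an invariant algebraic one-form $\omega$. Let $Z\subset S$ be a smooth locally closed subvariety. Call $h$ *tame on $Z$* if:

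(a) $dh$ and $dr$ are linearly independent on $T_xZ$ for all $x\in Z$ with $r(x)$ sufficiently small;

(b) $dh|_Z$ has finitely many zeros.

**Lemma.** *There is a finite set $E_Z\subset\Gamma\setminus\{0\}$ such that every $h$ that vanishes at no element of $E_Z$ is tame on $Z$.*

*Proof.* We first show that $h$ is tame if it is injective on $\Gamma$.

Suppose that (a) fails. The curve selection lemma [Mi, §3] gives a real analytic arc $x(\tau)$ with $x(0)\in\overline S\setminus S$, such that for small $\tau>0$ we have $x(\tau)\in Z$ and $dr\wedge dh=0$ on $T_{x(\tau)}Z$. The power series of the arc extends it holomorphically to a disc. Since $Z$ is Zariski locally closed, a small punctured disc maps into $Z$.

The projection of this meromorphic arc to the projective variety $A$ extends over $0$. Trivialize the $T$-bundle $S\to A$ algebraically near the limit point. The torus coordinates of $x(\tau)$ are meromorphic, so each is a power of $\tau$ times a unit. Lifted to $V$, the arc therefore has the form
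$$\frac{\log\tau}{2\pi\sqrt{-1}}\,\gamma+w(\tau),$$
with $\gamma\in\Gamma$ and $w$ holomorphic at $0$. Here $\gamma\ne0$, because $x(0)\notin S$.

Let $m\geq1$ be the least vanishing order at $0$ of the $f_j$ along the arc, and write $\tau=e^{s+\sqrt{-1}\theta}$. Up to functions of $\tau$ that are smooth at $0$, along the arc we have
$$\log r=2ms,\qquad h=cs+\frac{h(\gamma)}{2\pi}\,\theta,$$
for a real constant $c$. Hence
$$x^*(d\log r\wedge dh)=\Bigl(\frac{m\,h(\gamma)}{\pi}+O(|\tau|)\Bigr)\,ds\wedge d\theta .$$
Since $h(\gamma)\ne0$, this is nonzero for small $\tau$, contrary to the choice of the arc. This proves (a).

The zeros of $dh|_Z$ are the zeros of $\omega|_Z$, so they form an algebraic set. By (a), this set is relatively compact in $S$. If it were infinite, it would contain a curve whose closure in $S$ is complete. Normalizing gives a nonconstant map $\nu:C\to S$ from a compact Riemann surface, with $\nu^*dh=0$. Then $h$ vanishes on $\nu_*\pi_1(C)$, so this group is trivial. Thus $\nu$ lifts to $V$ and is constant, a contradiction. This proves (b).

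The set of non-tame $h$ is therefore covered by the countably many hyperplanes $\gamma^\perp$, for $\gamma\in\Gamma\setminus\{0\}$. This set is semialgebraic by the Tarski–Seidenberg theorem, since in (b) finiteness is equivalent to discreteness. So it is a finite union of connected real analytic submanifolds [BCR, §§2.2, 2.9]. By Baire's theorem, each of these has a nonempty open subset inside one $\gamma^\perp$. By analyticity, it lies entirely in that hyperplane. Finitely many $\gamma$ therefore suffice. ∎

## 4. Proofs of Theorems C and B

For a real function $h$ and a complex $F$, put
$$\Phi_{h,x}(F)=\bigl(R\Gamma_{\{h\ge h(x)\}}F\bigr)_x .$$
We use two standard facts, both valid over $\mathbb Z$ and over fields.

**(T) Thom's isotopy lemma** ([GM, I.1.5], [Sch, Chapters 4–5]). *Let $Y$ be a Whitney stratified closed subset of a manifold, and let $F$ be a complex on $Y$ with locally constant cohomology on the strata. If a smooth map $u$ is proper on $Y$ and submersive on every stratum, then $Ru_*F$ has locally constant cohomology. If $h$ is smooth and $x$ is not a critical point of $h$ on its stratum, then $\Phi_{h,x}(F)=0$.*

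**(V) Exactness of vanishing cycles** ([KS, Corollary 10.3.13], [Sch, Lemma 1.3.2 and Theorem 6.0.2]). *For a holomorphic function $g$, the functor $F\mapsto(R\Gamma_{\{\operatorname{Re}g\ge0\}}F)|_{\{g=0\}}$ on complex constructible complexes is the perverse vanishing cycle functor. It commutes with perverse cohomology.*

### Proof of Theorem C

Choose a finite algebraic Whitney stratification adapted to $F$. Let $E$ be the union of the sets $E_Z$ over its strata. Let $\rho$ and $i$ be as in the statement.

Since $\Gamma$ is discrete in $V$, we can extend $\rho$ to a real linear form $h$ on $V$. By the Lemma, $h$ is tame on every stratum. It descends to a function on $S^\rho$, and the map
$$(h,r):S^\rho\longrightarrow\mathbb R\times(0,\infty)$$
is proper. Fix $\varepsilon>0$ such that (a) holds on every stratum wherever $r<2\varepsilon$.

**Step 1: cutting off infinity.** By (T), $R(h,r)_*F$ has constant cohomology sheaves on $\mathbb R\times(0,2\varepsilon)$. A constant sheaf on $\mathbb R\times(0,\varepsilon]$ has no compactly supported cohomology. Hence $R\Gamma_c(\{r\le\varepsilon\},F)=0$. Let $F'$ be the extension by zero of $F|_{\{r>\varepsilon\}}$ on $S^\rho$, and put $G=Rh_!F'$. Then
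$$H^i_c(S^\rho,F)=H^i_c(\mathbb R,G).$$

The hypersurface $\{r=\varepsilon\}$ is transverse to the strata. Intersecting the strata with $\{r>\varepsilon\}$ and $\{r=\varepsilon\}$ therefore gives a Whitney stratification of $Y=\{r\ge\varepsilon\}$ adapted to $F'$.

The function $h$ is proper on $Y$. By (a), it has no stratified critical point on $\{r=\varepsilon\}$. By (b), it has finitely many critical points modulo deck transformations, hence finitely many over each bounded interval. By (T), $G$ has locally constant cohomology away from the critical values. Its stalks are finitely generated, since it is a proper direct image of an $\mathbb R$-constructible complex [KS, §8.4].

**Step 2: the critical points.** Let $x$ be a critical point. Near $x$ we have $\pm(h-h(x))=\operatorname{Re}g$, with $g$ holomorphic and $g(x)=0$. The critical point is isolated, so by (T) the vanishing cycle complex in (V) is supported at $x$ alone in a neighbourhood of $x$. For a complex supported at a point, perverse and ordinary cohomology agree. Since ${}^p\mathcal H^i(F)=0$, (V) gives
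$$H^i\,\Phi_{\pm h,x}(F)=0. \tag{2}$$

**Step 3: growing an interval.** Suppose that $a<c<b$ and that $c$ is the only critical value in $[a,b]$. Then
$$R\Gamma_c((a,b],G)\cong\bigl(R\Gamma_{[c,\infty)}G\bigr)_c\cong\bigoplus_{x\text{ critical},\ h(x)=c}\Phi_{h,x}(F).$$
The first two complexes agree because both are the homotopy fibre of the restriction map $G_c\cong R\Gamma([a,b],G)\to G_a$. The second isomorphism follows from proper base change and (T).

By (2), $H^i_c((a,b],G)=0$. Replacing $h$ by $-h$ gives $H^i_c([a,b),G)=0$. Both groups also vanish when $[a,b]$ contains no critical value. By subdivision, they vanish for all regular values $a<b$.

For regular values $a'<a<b<b'$, the last term of the exact sequence
$$H^i_c((a,b),G)\to H^i_c((a',b'),G)\to H^i_c((a',a],G)\oplus H^i_c([b,b'),G)$$
is therefore zero. Take the direct limit as $a'\to-\infty$ and $b'\to\infty$. It follows that $H^i_c(\mathbb R,G)$ is a quotient of the finitely generated module $H^i_c((a,b),G)$. ∎

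### Proof of Theorem B

(1) Put $F=Rf_!\mathbb Z_X[n]$. The stalk $\mathcal H^j(F)_s=H_c^{n+j}(f^{-1}(s),\mathbb Z)$ vanishes unless $2\dim f^{-1}(s)\ge n+j$. The points with fibre dimension $e$ form a set of dimension at most $n+\delta-2e$, because $\dim(X\times_SX)=n+\delta$. Hence $F\in{}^pD^{\le\delta}$.

If $f$ is proper, then $F\cong\mathbb DF$. Duality sends ${}^pD^{\le\delta}$ into ${}^pD^{\ge-\delta}$, also over $\mathbb Z$. So in this case $F\in{}^pD^{\ge-\delta}$ as well.

Let $E$ be given by Theorem C. Let $\sigma:\Gamma\to\mathbb Z$ be a nonzero homomorphism that vanishes at no element of $E$, and put $X'=X\times_SS^\sigma$. Poincaré duality and base change give
$$H_i(X',\mathbb Z)\cong H_c^{2n-i}(X',\mathbb Z)\cong H_c^{n-i}(S^\sigma,F).$$
By Theorem C, this group is finitely generated in the stated ranges.

If $\delta<n$, then $S$ is not a point, so such a $\sigma$ exists. The case $i=0$ shows that $X'$ has finitely many components. Hence $\Gamma_X\ne0$.

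Now assume $\Gamma_X\ne0$, since otherwise there is no epimorphism to consider. Choose a linear projection $\lambda:\Gamma\otimes\mathbb Q\to\Gamma_X\otimes\mathbb Q$ whose kernel avoids the finite set $E$. A generic epimorphism $\rho:\Gamma_X\to\mathbb Z$, extended linearly, vanishes at no element of $\lambda(E)$. Take $\sigma$ to be a positive multiple of $\rho\circ\lambda$ that is integral on $\Gamma$. Then $X^\rho$ is a connected component of $X'$, which proves (1).

(2) The Albanese morphism $\alpha:X\to\operatorname{Alb}(X)$ has semi-abelian target and induces an isomorphism $H_1(X,\mathbb Z)/\text{torsion}\cong\pi_1(\operatorname{Alb}(X))$. Moreover, $f$ factors through it [Ii]. Since $f$ is proper, so is $\alpha$. Since $X\times_{\operatorname{Alb}(X)}X\subset X\times_SX$, the map $\alpha$ is semi-small. Now apply (1) to $\alpha$. ∎

## 5. Complement: forgetting supports

**Proposition.** *Let $K$ be a field and $F\in D^b_c(S,K)$. The natural map $R\Gamma_c(S,F\otimes L_\chi)\to R\Gamma(S,F\otimes L_\chi)$ is an isomorphism for all $\chi$ in a nonempty open subset of $\operatorname{Spec}K[\Gamma]$.*

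*Proof.* We may assume that $S$ is not a point. Choose a surjective $\rho$, together with $h$ and $\varepsilon$, as in the proof of Theorem C. Let $B$ be the compact set $\{r=\varepsilon\}\subset S$.

By (T), $Rr_*(F\otimes L_\chi)$ has constant cohomology on $(0,2\varepsilon)$. So the cone of the natural map is $R\Gamma(B,F\otimes L_\chi)$. This is the derived fibre at $\chi$ of $R\Gamma(B,F\otimes\mathcal L)$, a bounded complex with finitely generated cohomology over $K[\Gamma]$. By Nakayama's lemma, the set of $\chi$ where the cone vanishes is open.

Let $B^\rho\subset S^\rho$ be the preimage of $B$. The function $h:B^\rho\to\mathbb R$ is proper and submersive on strata. By (T), $H^*_c(B^\rho,F)$ is finite-dimensional over $K$. At the point $\chi$ given by $\gamma\mapsto t^{\rho(\gamma)}\in K(t)$, we get
$$H^*(B,F\otimes L_\chi)=H^*_c(B^\rho,F)\otimes_{K[t^{\pm1}]}K(t)=0 .$$
So the open set is nonempty. ∎
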